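# On the formation of density singularities in one-dimensional gas flows with cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional compressible Euler equations with a heat loss $\Lambda\rho^2\theta^\alpha$, $1<\alpha<2$. The case $\alpha=3/2$ is the ideal hydrodynamics of a granular gas. In that case Fouxon, Meerson, Assaf and Livne found exact solutions whose density blows up at finite pressure and without a shock, and they observed numerically that this singularity is stable and generic. We prove its stability for every $\alpha\in(1,2)$ and $\Lambda>0$. When the spatial period is short compared with the cooling length, we prove that the singularity develops from every generic density profile with a prepared velocity and, for the granular gas, from generic arbitrarily small perturbations of the homogeneous cooling state. The proofs rest on a separation of the entropy from the acoustic components and on a weighted energy estimate for sound crossing the collapsing core.

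## 1 Introduction

We consider smooth, spatially periodic solutions of

$$
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+p_x=0,\qquad p_t+up_x+\gamma pu_x=-\Lambda\rho^2\theta^\alpha. \tag{1.1}
$$

Here $\rho>0$ is the density, $u$ the velocity, $p>0$ the pressure and $\theta=p/\rho$ the temperature. The constants satisfy $\gamma>1$, $\Lambda>0$ and $1<\alpha<2$. For $\alpha=3/2$ the source term describes inelastic collisions in a dilute granular gas [10]. Power laws also model radiative losses in optically thin gases [4, 19]. Our aim is to show that blowup of $\rho$ itself is a stable way for solutions of (1.1) to break down.

### 1.1 Reviews and problems

For $\Lambda=0$, the classical singularity is a gradient catastrophe with bounded $(\rho,u,p)$, see [11, 15]. Implosions with unbounded density exist in several dimensions [21]. Recent results on their stability, and on their instability to earlier shock formation, are in [2, 3].

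For $\Lambda>0$, the spatially homogeneous solution cools for all time and is linearly unstable. For granular gases this is the clustering instability [8, 18]. Fouxon, Meerson, Assaf and Livne [5, 6] found explicit solutions for $\alpha=3/2$ in which $\max\rho\sim(T-t)^{-2}$, while $u$ stays continuous and $p$ stays finite and positive. Their simulations indicate that this singularity is stable, that it arises from generic data, and that it is the end of the clustering instability.

The same singularity appears in a formal low Mach number model [20], and related multidimensional solutions are studied in [7, 14, 24]. Rozanova [23] proved the nonexistence of global smooth solutions for certain classes of data. Her argument is by contradiction and does not identify the singularity. To our knowledge, two questions have remained open.

**Q1.** Is this density blowup stable, or can arbitrarily small perturbations produce a shock first?

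**Q2.** Does it develop from generic data, and in particular from small perturbations of the homogeneous state?

We settle Q1 in one dimension. We answer Q2 when the period is short compared with the cooling length.

### 1.2 Statement of main results

Normalize the mass in one period to be $1$, which multiplies $\Lambda$ by the original mass. Let $m\in\mathbb T=\mathbb R/\mathbb Z$ be the mass coordinate, and write $|m-m'|$ for the distance on $\mathbb T$. Set

$$
v=\frac1\rho,\quad \beta=\frac1{2-\alpha}>1,\quad \kappa=\alpha-1+\frac{2-\alpha}{\gamma},\quad \varepsilon=\frac{\Lambda}{\beta\gamma},\quad w=(p^{1/\gamma}v)^{1/\beta}.
$$

The variable $w$ is a function of the entropy. After renaming $\varepsilon t$ as $t$ and $u/\varepsilon$ as $u$, system (1.1) becomes

$$
v_t=u_m,\qquad \varepsilon^2u_t+p_m=0,\qquad w_t=-g(p),\qquad v=w^\beta f(p), \tag{1.2}
$$

where $f(p)=p^{-1/\gamma}$ and $g(p)=p^\kappa$. The parameter $\varepsilon$ compares the sound crossing time with the cooling time. Throughout, $a=1/(4\beta)$.

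**Definition 1.1.** A smooth solution of (1.2) on $[0,T)\times\mathbb T$ with $w,p>0$ has a *regular collapse* at $(T,\xi)$ if:

* (a) $p$ extends to a positive continuous function on $[0,T]\times\mathbb T$;
* (b) $w$ extends to $C([0,T];C^2(\mathbb T))$, $w(T,\cdot)$ vanishes only at $\xi$, and $w_{mm}(T,\xi)>0$;
* (c) $\displaystyle\sup_{t<T}\big\|(T-t+|m-\xi|^{\beta+1})^{1+a}\,(w^{\beta/2}|p_{tt}|+|p_{tm}|)\big\|_{L^2(\mathbb T)}<\infty$.

**Theorem 1.2 (stability).** *Let $1<\alpha<2$ and $\varepsilon>0$. The set of smooth data whose solutions have a regular collapse is open in the $H^3(\mathbb T)$ topology. On this set $(T,\xi)$ depends continuously on the data.*

For $\alpha=3/2$, the exact solutions of [5, 6] are

$$
p=\bar p\cos(\sqrt2\,\varepsilon m),\qquad w=p^\kappa\,(\mathcal T(m)-t). \tag{1.3}
$$

Here $\bar p>0$, $\mathcal T$ is an arbitrary smooth function, and $u$ is determined by (1.2).

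**Corollary 1.3.** *Suppose that $\mathcal T$ has a nondegenerate local minimum $T$ at a point $\xi$ where $p>0$. Then, on a fixed neighborhood of $\xi$ and for $t$ close to $T$, the solution (1.3) coincides with a periodic solution that has a regular collapse at $(T,\xi)$. Its singularity is therefore stable in the sense of Theorem 1.2.*

The next two theorems concern Q2. For $\alpha=3/2$, Haff's homogeneous cooling state is $(v,u,p)=(1,0,(1+\gamma t)^{-2})$. Let $\mathcal X$ be the space of smooth maps $\Phi:\mathbb T\to\mathbb R^3$ whose first two components have mean zero. By scaling and Galilean invariance, these mean conditions are no restriction.

**Theorem 1.4 (clustering instability).** *Let $\alpha=3/2$. There is $\varepsilon_0=\varepsilon_0(\gamma)>0$ such that for each $\varepsilon\in(0,\varepsilon_0]$ there is a subspace $\mathcal X_0\subset\mathcal X$ of codimension two with the following property. If $\Phi\in\mathcal X\setminus\mathcal X_0$ and $\eta>0$ is sufficiently small, depending on $\Phi$ and $\varepsilon$, then the solution with*

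$$(v,u,p)|_{t=0}=(1,0,1)+\eta\Phi$$

*has a regular collapse at a finite time.*

**Theorem 1.5 (large data).** *Let $1<\alpha<2$. Let $v_*>0$ be a smooth function on $\mathbb T$ whose minimum is attained at a single point and is nondegenerate. Put $w_*=v_*^{1/\beta}$ and let $u_*$ satisfy*

$$u_*'=c\,v_*-\beta w_*^{\beta-1},\qquad c=\beta\int w_*^{\beta-1}\Big/\int v_*.$$

*If $\varepsilon$ is sufficiently small, then all smooth data with*

$$\|v(0)-v_*\|_{H^3}+\|u(0)-u_*\|_{H^3}+\varepsilon^{-1}\|p(0)-1\|_{H^3}\le\varepsilon$$

*lead to a regular collapse. Moreover,*

$$\lim_{\varepsilon\to0}T=\int_0^{\min w_*}\Big(\int_{\mathbb T} w_*^\beta\Big/\int_{\mathbb T}(w_*-z)^\beta\Big)^{\gamma\kappa}dz.$$

**Theorem 1.6 (structure of the singularity).** *Consider a regular collapse at $(T,\xi)$, and put $p_*=p(T,\xi)$ and $c_*=w_{mm}(T,\xi)/2$.*

1. *As $(t,m)\to(T,\xi)$,*
$$\rho=(1+o(1))\,p_*^{1/\gamma}\big(p_*^\kappa(T-t)+c_*|m-\xi|^2\big)^{-\beta}.$$
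2. *The velocity is continuous up to $t=T$, and $(\rho,u,p)$ is $C^1$ up to $t=T$ away from $(T,\xi)$. Along the particle path $m=\xi$, one has $(T-t)u_x\to-\beta$.*
3. *If $x_*$ is the final position of that particle, then $\rho(T,x)\sim C|x-x_*|^{-2\beta/(2\beta+1)}$ as $x\to x_*$, for some $C>0$.*

**Remark 1.7.** For the granular gas $\beta=2$. Theorem 1.6 then gives the laws $\rho_{\max}\sim(T-t)^{-2}$, $u_x\sim-2/(T-t)$ and $\rho(T,x)\sim|x-x_*|^{-4/5}$ predicted in [5, 6, 20].

**Remark 1.8.** In the original variables $(p^{1/\gamma}v)_t=-(\Lambda/\gamma)p^\kappa(p^{1/\gamma}v)^{\alpha-1}$ along particle paths. So for $\alpha\ge2$ the density cannot blow up in finite time while $p$ stays in a compact subset of $(0,\infty)$.

**Remark 1.9.** We do not treat Q2 for large $\varepsilon$, degenerate density maxima, or multidimensional perturbations.

### 1.3 Comments on the proofs

The singularity is carried by the bad component $w$, which behaves like $T-t+|m-\xi|^2$. The good components $u$ and $p$ travel with the speed of sound, of order $\varepsilon^{-1}w^{-\beta/2}$. They cross the core $|m-\xi|\lesssim(T-t)^{1/2}$ in a time of order $\varepsilon(T-t)^{(\beta+1)/2}$. This is much less than $T-t$ exactly when $\beta>1$.

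* The wave equation for $p_t$ contains a coefficient of size $1/w$, which is not integrable in time. We absorb it with a multiplier that increases across the core. The device goes back to Morawetz [22] and is related to Alinhac's ghost weight [1]. Li, Xu and Yin [16] use monotone weights in this way for the transversal components near a forming shock. Here the acoustic impedance is unbounded, and the multiplier must also exploit the monotonicity of $w$ on each side of the core.
* A second weight, adapted to the backward sound cones, turns this single energy estimate into pointwise bounds on $p_t$ and $p_m$.
* An integration by parts in time controls $w_{mm}$ without loss of derivatives.
* For Theorem 1.4 we follow the fastest growing mode, as in [9]. The spectral gap is only of order $\varepsilon^2$. A normal form shows that the nonlinear terms carry the same factor, so the mode dominates up to an amplitude independent of $\varepsilon$.

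The prepared data in Theorem 1.5 are of the kind used in low Mach number limits [13].

Section 2 states a collapse criterion. Sections 3–6 contain the bootstrap argument for it. Section 7 treats perturbations of the homogeneous state, and Section 8 completes the proofs.

## 2 Reduction to a collapse criterion

Put

$$q=p_t,\qquad A=-w^\beta f'(p)>0,\qquad B=-\beta w^{\beta-1}f(p)g(p).$$

Then $v_t=B-Aq$, and (1.2) is the symmetric hyperbolic system

$$w_t=-g(p),\qquad \varepsilon^2u_t+p_m=0,\qquad Ap_t+u_m=B.$$

We use the following standard facts ([12], [17, Chapter 2]). Smooth data have a unique maximal smooth solution. It can be continued as long as it stays in a compact subset of $\{w,p>0\}$ with bounded first derivatives. On compact time intervals it depends continuously on the data in $H^3$. Uniqueness also holds in domains of determinacy.

Let $\Theta=w^{-1}+|q|$, and suppose that $p$ stays in a compact subset of $(0,\infty)$. The time derivative of an expression $w^{j}\phi(p)$ is then $O(w^j\Theta)$. Eliminating $u$ gives

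$$
v_{tt}+\varepsilon^{-2}p_{mm}=0,\qquad v_{tt}=-Aq_t+O(w^\beta\Theta^2). \tag{2.1}
$$

The last term is a sum of expressions $w^{\beta-j}\phi_j(p)q^{2-j}$ with $j=0,1,2$. One more time derivative yields

$$
Aq_{tt}-\varepsilon^{-2}q_{mm}=F,\qquad |F|\le Cw^\beta(\Theta|q_t|+\Theta^3),\qquad |A_t|\le CA\Theta. \tag{2.2}
$$

When $w(t,\cdot)$ attains its minimum $\omega(t)$ at a single point $\xi(t)$, define

$$
\mathcal N(t)=\big\|\big(\omega(t)+\varepsilon|m-\xi(t)|^{\beta+1}\big)^{1+a}\big(w^{\beta/2}|q_t|+\varepsilon^{-1}|q_m|\big)\big\|_{L^2}.
$$

At $t=0$ the time derivatives are computed from the equations. We write $\omega_0=\omega(0)$ and $\xi_0=\xi(0)$.

**Definition 2.1.** Let $K\ge\max\{4,\varepsilon\}$. Smooth data $(w_0,u_0,p_0)$ with $w_0>0$ are *$K$-admissible* if

$$K^{-1}\le p_0\le K,\qquad \|w_0\|_{C^2}\le K,\qquad \mathcal N(0)\le K,$$

$$w_0\ge\omega_0+K^{-1}|m-\xi_0|^2\ \text{ on }\mathbb T,\qquad w_0''\ge K^{-1}\ \text{ for }|m-\xi_0|\le K^{-1}.$$

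**Proposition 2.2.** *For every $K$ there are $\mu(K)>0$ and $C(K)$ with the following property. If the data are $K$-admissible and $\varepsilon\omega_0\le\mu(K)$, then the solution has a regular collapse at a point $(T,\xi)$ with*

$$T+|\xi-\xi_0|^2\le C(K)\,\omega_0.$$

Either factor of $\varepsilon\omega_0$ may be the small one. In the proof we use the exponents

$$
h=\frac1{2\beta+2},\qquad \delta=h-a,\qquad b=h+a,\qquad d=\min\Big\{1,\ \beta+2a-\frac32\Big\}.
$$

Since $\beta>1$, we have $a<h<1/4$ and $\beta+2a-\frac32=\frac{(2\beta-1)(\beta-1)}{2\beta}$. Hence

$$\delta>0,\qquad 2a<b<\tfrac12,\qquad d>0.$$

## 3 Bootstrap assumptions

Fix $K$-admissible data. Assume that on $[0,t_1]$

$$
(2K_0)^{-1}\le p\le 2K_0, \tag{3.1}
$$

$$
|\partial_m(w-w_0)|\le\frac{r_*}{8K}\ \text{ on }\mathbb T,\qquad |\partial_m^2(w-w_0)|\le\frac1{2K}\ \text{ for }|m-\xi_0|\le r_*, \tag{3.2}
$$

$$
\mathcal N(t)\le M. \tag{3.3}
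$$

The constants are chosen in the order $K_0=K_0(K)$, then $M\ge 2K$, then $r_*\le K^{-1}$, and finally $\mu$.

The symbols $\lesssim$ and $\approx$ hide constants depending only on $\alpha,\gamma,K$. A constant $C_M$ may also depend on $M$, but not on $r_*$. In Sections 3–6, $o(1)$ denotes a quantity bounded by $C_M(\varepsilon\omega_0)^{\iota}$ with some $\iota=\iota(\beta)>0$. Since $\varepsilon,\omega_0\le K$, every product $C_M\varepsilon^i\omega_0^j$ with fixed $i,j>0$ is $o(1)$.

**Lemma 3.1.** *Under (3.2), $w(t,\cdot)$ has a unique minimum point $\xi(t)$. It is continuous in $t$ and satisfies $|\xi(t)-\xi_0|<r_*/4$. For $|m-\xi_0|\le K^{-1}$, $w_m$ has the sign of $m-\xi(t)$. On $\mathbb T$,*

$$
(4K)^{-1}|m-\xi(t)|^2\le w-\omega(t)\le 2K|m-\xi(t)|^2. \tag{3.4}
$$

*Proof.* For $r_*/4\le|m-\xi_0|\le K^{-1}$ we have $|w_0'|\ge r_*/(4K)$, so $w_m$ has the sign of $m-\xi_0$ there. For $|m-\xi_0|\le r_*$ we have $(2K)^{-1}\le w_{mm}\le2K$. This gives a single nondegenerate critical point $\xi(t)$ in that interval, and (3.4) holds there.

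For $|m-\xi_0|\ge r_*$, the first bound in (3.2) shows that $w(t,m)-w(t,\xi_0)$ differs from $w_0(m)-\omega_0$ by at most $|m-\xi_0|^2/(8K)$. Moreover,

$$0\le w(t,\xi_0)-\omega(t)\le Kr_*^2/16,\qquad \tfrac34\le\frac{|m-\xi(t)|}{|m-\xi_0|}\le\tfrac54.$$

These bounds give (3.4) on the rest of $\mathbb T$. ∎

We now fix $K_0$. By (3.4) and $w\le w_0$, the integral $\int w^\beta$ lies between two positive constants depending only on $\alpha,\gamma,K$. So does the conserved volume $\int v=\int w^\beta f(p)$. We can therefore choose $K_0\ge K$ such that

$$
p(t,\cdot)\ \text{ takes a value in }[K_0^{-1},K_0]\ \text{ for each }t. \tag{3.5}
$$

For $0\le t\le t_1$, introduce

$$\tau=\omega(t_1)+t_1-t,\qquad y=m-\xi(t_1)\in[-\tfrac12,\tfrac12],\qquad \sigma=\tau+\varepsilon|y|^{\beta+1}.$$

**Lemma 3.2.** *Under (3.1) and (3.2),*

$$
w\approx\tau+y^2,\qquad \omega(t)\approx\tau\lesssim\omega_0,\qquad |\xi(t)-\xi(t_1)|^2\lesssim\tau, \tag{3.6}
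$$

*and the weight $\omega(t)+\varepsilon|m-\xi(t)|^{\beta+1}$ is comparable to $\sigma$. Furthermore,*

$$
(\tau+\varepsilon)\,w^{(\beta+1)/2}\lesssim\sigma\lesssim\min\{w,\tau+\varepsilon\},\qquad w^{\beta/2}\lesssim(\sigma/\varepsilon)^{1-2h}. \tag{3.7}
$$

*For each fixed $k>2h$ and every $r\ge0$,*

$$
\int_{|y|\ge r}\sigma^{-k}\,dm\lesssim\varepsilon^{-2h}\big(\tau+\varepsilon r^{\beta+1}\big)^{2h-k}. \tag{3.8}
$$

*Proof.* We have $w(t,m)=w(t_1,m)+\int_t^{t_1}g(p)\,dt'\approx\tau+y^2$. Taking the minimum over $m$, and then evaluating at $\xi(t)$, gives the rest of (3.6).

The comparison of the weights and (3.7) follow because $\tau,\varepsilon,w\lesssim1$ and $\beta+1>2$. For (3.8), use $\sigma\ge\tau+\varepsilon r^{\beta+1}+\varepsilon(|y|-r)^{\beta+1}$ and rescale, noting that $2h=1/(\beta+1)$. ∎

We will repeatedly use that $\int_0^{t_1}\tau^{-1+j}\,dt\lesssim\omega_0^j$ for fixed $j>0$.

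## 4 Bootstrap estimates on the pressure

Let $\bar q(t)=\int Aq\big/\int A$.

**Lemma 4.1.** *Under (3.1)–(3.3),*

$$
|\bar q|\lesssim1,\qquad |q-\bar q|\lesssim M\varepsilon^{1-h}\sigma^{-1+\delta}, \tag{4.1}
$$

$$
\varepsilon^2|v_t|\le C_M\,\varepsilon\, w^{(\beta-1)/2},\qquad |p_m|\le C_M\,\varepsilon\,\tau^{-b}. \tag{4.2}
$$

*Proof.* Since $\int v_t=0$, we have $\int Aq=\int B$. Also $\int A\gtrsim1$ and $|B|\lesssim1$. Hence $|\bar q|\lesssim1$.

Let $q^\sharp(t)$ be the value of $q$ at $y=1/2$. Integrate $q_m$ from $m$ to that point, moving away from $\xi(t_1)$. By (3.3) and (3.8),

$$
|q(t,m)-q^\sharp|\lesssim M\varepsilon\Big(\int_{|y'|\ge|y|}\sigma^{-2-2a}\Big)^{1/2}\lesssim M\varepsilon^{1-h}\sigma^{-1+\delta}.
$$

By (3.7), $w^\beta\sigma^{-1+\delta}\lesssim(\tau+\varepsilon)^{-1+\delta}$. Averaging against $A$ gives

$$|\bar q-q^\sharp|\lesssim M\varepsilon^{1-h}(\tau+\varepsilon)^{-1+\delta}\lesssim M\varepsilon^{1-h}\sigma^{-1+\delta}.$$

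This proves (4.1).

Next, $|v_t|\lesssim w^{\beta-1}+w^\beta|q|$. From $\sigma\gtrsim\varepsilon w^{(\beta+1)/2}$ we get $w^\beta\varepsilon^{1-h}\sigma^{-1+\delta}\lesssim\varepsilon^{-a}w^{(\beta-1)/2}$. This proves the first bound in (4.2).

Since $p_m$ vanishes somewhere on $\mathbb T$, (2.1) gives

$$\|p_m\|_{L^\infty}\lesssim\varepsilon^2\int\big(w^\beta|q_t|+w^\beta q^2+w^{\beta-2}\big)\,dm.$$

By (3.7), (3.8) and (4.1), and because $\beta-2\ge-\frac12-2a$,

$$
\begin{aligned}
\int w^\beta|q_t|&\lesssim M\varepsilon^{-1+2h}\|\sigma^{-2h-a}\|_{L^2}\lesssim M\varepsilon^{-1+h}\tau^{-b},\\
\int w^\beta q^2&\lesssim1+M^2\varepsilon^{2h}\int\sigma^{-2h-2a}\lesssim M^2\tau^{-2a},\\
\int w^{\beta-2}&\lesssim\int(\tau+y^2)^{-\frac12-2a}\lesssim\tau^{-2a}.
\end{aligned}
$$

As $2a<b$, the second bound in (4.2) follows. ∎

In particular,

$$
\int_0^{t_1}\|q-\bar q\|_{L^\infty}\,dt=o(1),\qquad \int_0^{t_1}\|q\|_{L^\infty}\,dt\lesssim\omega_0+o(1). \tag{4.3}
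$$

We now improve (3.1). If $\omega_0\le\varepsilon$, then $\omega_0=o(1)$, and (4.3) gives $p-p_0=o(1)$. If $\varepsilon\le\omega_0$, then (4.2) gives $\operatorname{osc}p_0\le C_M\varepsilon\omega_0^{-b}\le C_M\varepsilon^{1-b}=o(1)$. By (4.3),

$$
\operatorname{osc}p(t,\cdot)=o(1)\qquad(\varepsilon\le\omega_0), \tag{4.4}
$$

and we can use (3.5). In both cases $K_0^{-1}-o(1)\le p\le K_0+o(1)$, which improves (3.1) for small $\mu$.

## 5 Bootstrap estimates on the entropy variable

By $w_t=-g(p)$ and (4.2),

$$
|\partial_m(w-w_0)|\le C_M\varepsilon\omega_0^{1-b}=o(1). \tag{5.1}
$$

For the second derivative, substitute $p_{mm}=-\varepsilon^2v_{tt}$ and integrate by parts in time:

$$
\partial_m^2(w-w_0)=\varepsilon^2\big[g'(p)v_t\big]_0^t-\int_0^t g''(p)\big(p_m^2+\varepsilon^2qv_t\big)\,dt'. \tag{5.2}
$$

Use (4.2), (4.3), $2b<1$ and $w\le w_0\le\omega_0+K|m-\xi_0|^2$. For $|m-\xi_0|\le r_*$ we obtain

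$$
|\partial_m^2(w-w_0)|\le C_M\varepsilon^2\omega_0^{1-2b}+C_M\varepsilon(\omega_0+Kr_*^2)^{(\beta-1)/2}\le o(1)+C_Mr_*^{\beta-1}.
$$

Given $M$, choose $r_*$ so that $C_Mr_*^{\beta-1}\le1/(8K)$. Then for small $\mu$ both bounds in (3.2) hold with half the stated constants.

## 6 Weighted energy estimates

**Lemma 6.1.** *There is $C_*$, depending only on $\alpha,\gamma,K$, such that (3.1)–(3.3) imply $\mathcal N(t_1)\le C_*$ whenever $\mu$ is small in terms of $K$ and $M$.*

*Proof.* **Step 1: the identity.** Put

$$e=Aq_t^2+\varepsilon^{-2}q_m^2,\qquad J=2Aq_tq_m,\qquad I=2\varepsilon^{-2}q_tq_m.$$

Then $|J|\le\varepsilon A^{1/2}e$ and $|I|\le\varepsilon^{-1}A^{-1/2}e$. From (2.2),

$$e_t-I_m=2Fq_t+A_tq_t^2,\qquad J_t-e_m=2Fq_m+2A_tq_tq_m-A_mq_t^2.$$

For Lipschitz weights $\Omega$ and $\chi$, the functional $\mathcal E=\int\Omega(e+\chi J)\,dm$ therefore satisfies $\mathcal E'=\int(T_1+\dots+T_5)\,dm$, where

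$$
\begin{aligned}
T_1&=\Omega_te-\Omega_mI,\\
T_2&=\Omega\big(2F(q_t+\chi q_m)+A_tq_t^2+2\chi A_tq_tq_m\big),\\
T_3&=-\Omega\chi_me,\qquad T_4=(\Omega\chi)_tJ-\Omega_m\chi e,\qquad T_5=-\Omega\chi A_mq_t^2.
\end{aligned}
$$

**Step 2: the weights.** Let

$$\Omega=\big(\tau+c_0\varepsilon|y|^{\beta+1}\big)^{2+2a}.$$

Since $A^{1/2}\gtrsim|y|^\beta$, we can fix $c_0\approx1$ so small that

$$
|\Omega_m|\le\varepsilon A^{1/2}|\Omega_t|,\qquad 0<-\Omega_t\lesssim\Omega/\tau. \tag{6.1}
$$

Thus $T_1\le0$.

Let $\nu=\frac{\beta+1}{4\beta}<\frac12$. Let $\zeta$ be a smooth cutoff with $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define

$$
\chi=N\tau^{-1/2}\arctan\Big(\frac y{\sqrt\tau}\Big)\,\zeta\Big(\frac y{c_1\tau^\nu}\Big).
$$

Here $c_1\approx1$ is chosen so that $2c_1\tau^\nu\le1/(2K)$, and $N\approx1$ is fixed in Step 3. On the support of $\chi$ we have $A^{1/2}\lesssim\tau^{\beta\nu}$. Hence

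$$
\varepsilon A^{1/2}\big(|\chi|+\tau|\chi_t|\big)\lesssim N\varepsilon\tau^{(\beta-1)/4}. \tag{6.2}
$$

For small $\mu$ the left side is at most $1/2$, so $\mathcal E\approx\int\sigma^{2+2a}e\approx\mathcal N(t)^2$.

**Step 3: the singular coefficient.** By (2.2), (3.6) and $\varepsilon A^{1/2}|\chi|\le1/2$,

$$
T_2\le C_1\Omega\Big(\frac1{\tau+y^2}+|q|\Big)e+C_1\Omega\,w^{\beta/2}\Theta^3e^{1/2},
$$

where $C_1\lesssim1$ is independent of $N$. Take $N=C_1$. We have

$$\chi_m\ge\frac{N\zeta}{\tau+y^2}-C\tau^{-\frac12-\nu}.$$

Where $\zeta<1$, we also have $(\tau+y^2)^{-1}\lesssim\tau^{-2\nu}\lesssim\tau^{-\frac12-\nu}$. Therefore

$$
T_2+T_3\lesssim\big(\tau^{-\frac12-\nu}+|q|\big)\Omega e+\Omega\,w^{\beta/2}\Theta^3e^{1/2}.
$$

**Step 4: the remaining quadratic terms.** By (6.1) and (6.2),

$$|T_4|\lesssim\varepsilon\tau^{-1+(\beta-1)/4}\,\Omega e.$$

For $T_5$, write

$$\frac{A_m}{A}=\beta\frac{w_m}{w}+\frac{f''(p)}{f'(p)}\,p_m.$$

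The support of $\chi$ lies in $|m-\xi_0|\le K^{-1}$, and $\chi$ has the sign of $y$. So $\chi(t,m)\,w_m(t_1,m)\ge0$ by Lemma 3.1. By (4.2),

$$|w_m(t,m)-w_m(t_1,m)|\le C_M\varepsilon\tau^{1-b}.$$

Since $|\chi|\lesssim\tau^{-1/2}$ and $w\gtrsim\tau$, it follows that

$$T_5\le C_M\varepsilon\tau^{-\frac12-b}\,\Omega e.$$

**Step 5: the source term.** Put $S=\|\sigma^{1+a}w^{\beta/2}\Theta^3\|_{L^2}$. Using $\sigma\lesssim w$, (3.7) and (4.1),

$$
S\lesssim\|w^{\beta/2-2+a}\|_{L^2}+1+M^3\varepsilon^{2-h}\|\sigma^{-1-h+2\delta}\|_{L^2}.
$$

We have $w^{\beta-4+2a}\lesssim(\tau+y^2)^{d-5/2}$. Together with (3.8), this gives

$$S\lesssim\tau^{-1+d/2}+M^3\varepsilon^{2-2h}\tau^{-1+2\delta}.$$

Collecting the estimates, we obtain $\mathcal E'\lesssim\Gamma\mathcal E+S\mathcal E^{1/2}$ with

$$
\Gamma=\tau^{-\frac12-\nu}+\|q\|_{L^\infty}+\varepsilon\tau^{-1+(\beta-1)/4}+C_M\varepsilon\tau^{-\frac12-b}.
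$$

Since $\nu,b<1/2$, (4.3) gives $\int_0^{t_1}(\Gamma+S)\,dt\lesssim1+o(1)$. Also $\mathcal E(0)\lesssim K^2$. Gronwall's inequality proves the lemma. ∎

We fix $M=2\max\{C_*,K\}$. Then (3.3) is improved as well.

## 7 Perturbations of the homogeneous cooling state

In this section $\alpha=3/2$, so $\beta=2$ and $2\gamma\kappa=\gamma+1$. Unless stated otherwise, constants depend only on $\gamma$. A bar denotes the mean over $\mathbb T$.

### 7.1 Rescaled variables and a normal form

Put $e^{\gamma s}=1+\gamma t$ and $(W,U,P)=(e^sw,e^{\gamma s}u,e^{2\gamma s}p)$. Then (1.2) becomes the autonomous system

$$
W_s=W-g(P),\qquad v=W^2f(P),\qquad v_s=U_m,\qquad \varepsilon^2(U_s-\gamma U)+P_m=0. \tag{7.1}
$$

Haff's state is the equilibrium $(1,0,1)$. We consider solutions with $\bar v=1$ and $\bar U=0$; both conditions are preserved.

Write $\phi=W-1$, $\psi=P-1$, $Q=P_s$ and $A=-W^2f'(P)$. Then

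$$
v_s=2Wf(P)(W-g(P))-AQ,\qquad v_{ss}=-AQ_s+H(W,P,Q), \tag{7.2}
$$

$$
P_{mm}=-\varepsilon^2(v_{ss}-\gamma v_s). \tag{7.3}
$$

The function $H$ is smooth, with $H(1,1,0)=0$ and $\partial_QH(1,1,0)=-2\kappa$.

Let $c=(\gamma-1)\kappa$ and

$$Y=W_{mm}-\varepsilon^2\big(g'(P)v_s-c(v-1)\big).$$

Differentiate the first equation of (7.1) twice in $m$ and use (7.3). The terms containing $v_{ss}$ cancel, and

$$
Y_s=Y-\varepsilon^2c(v-1)+\varepsilon^2\big(c-(\gamma-1)g'(P)\big)v_s-g''(P)\big(P_m^2+\varepsilon^2Qv_s\big). \tag{7.4}
$$

Note that $c-(\gamma-1)g'(P)$ vanishes at $P=1$.

Let $Y_1$ and $Y_2$ be the projections of $Y$ onto the Fourier modes $|n|=1$ and $|n|\ge2$. Define

$$R_i=\|Y_i\|_{H^1},\qquad E^2=\int\big(AQ_s^2+\varepsilon^{-2}Q_m^2\big),\qquad X=\|\phi\|_{H^3}+\|\psi\|_{H^2}+\|Q\|_{H^1}.$$

For $0<\vartheta\le1\le L$, consider the cone

$$
R_2\le\vartheta R_1,\qquad |\bar\phi|\le R_1,\qquad E\le LR_1. \tag{7.5}
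$$

### 7.2 Invariance of the cone

**Lemma 7.1.** *There are $x_0,C>0$, independent of $\vartheta$, $L$ and $\varepsilon$, with the following property. Suppose that $\varepsilon\le x_0$, $\varepsilon L\le1$, $X\le x_0$, and that (7.5) holds. Then*

$$
X+\|v_s\|_{H^1}\le CR_1,\qquad \|\psi-\bar\psi\|_{H^2}\le C\varepsilon^2LR_1,\qquad \|\phi_{mm}-Y_1-Y_2\|_{H^1}\le C\varepsilon^2R_1. \tag{7.6}
$$

*With $\ell=c/(2\pi^2)$ and $\mathcal R=C\varepsilon^2(\varepsilon^2L+R_1)R_1$, one also has*

$$
R_1'\ge(1+\ell\varepsilon^2)R_1-\mathcal R,\qquad R_2'\le\big(1+\tfrac14\ell\varepsilon^2\big)R_2+\mathcal R, \tag{7.7}
$$

$$
|\bar\phi'+\gamma\bar\phi|\le CR_1^2,\qquad E'\le CR_1. \tag{7.8}
$$

*Each derivative of a norm is taken at times when that norm is positive.*

*Proof.* Let $D=\|\phi\|_{H^1}+\|\psi\|_{H^1}$. We have $\|Q_m\|_{L^2}\le\varepsilon E$ and $\int v_s=0$. So (7.2) gives

$$\|Q\|_{H^1}+\|v_s\|_{H^1}\lesssim D+\varepsilon E.$$

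By (7.2), (7.3) and the definition of $Y$,

$$\|\psi-\bar\psi\|_{H^2}\lesssim\varepsilon^2(D+E),\qquad \|\phi_{mm}-Y_1-Y_2\|_{H^1}\lesssim\varepsilon^2(D+\varepsilon E).$$

In $H^1$ we have

$$v-1=2\phi-\psi/\gamma+O(D^2). \tag{7.9}$$

Since $\bar v=1$, this gives $\bar\psi=2\gamma\bar\phi+O(D^2)$. Therefore

$$\|\phi\|_{H^3}+\|\psi\|_{H^2}\lesssim R_1+R_2+|\bar\phi|+\varepsilon^2(D+E)+D^2.$$

For small $x_0$ the terms containing $D$ are absorbed, and (7.6) follows from (7.5).

Now insert (7.9) and (7.6) into (7.4). Since $\|P_m\|_{H^1}^2\lesssim\varepsilon^4L^2R_1^2\le\varepsilon^2R_1^2$, we obtain

$$\partial_sY_i=Y_i-2c\varepsilon^2\partial_m^{-2}Y_i+O\big(\varepsilon^2(\varepsilon^2L+R_1)R_1\big)\quad\text{in }H^1,\qquad i=1,2.$$

The operator $-\partial_m^{-2}$ multiplies the $n$-th mode by $(2\pi n)^{-2}$. This proves (7.7).

Next, $\bar\phi'=\bar\phi-\kappa\bar\psi+O(R_1^2)=-\gamma\bar\phi+O(R_1^2)$.

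Finally, differentiate (7.3) in $s$ and use (7.2). Since $2\kappa-\gamma A(1,1)=1/\gamma$, we find pointwise

$$AQ_{ss}+\big(\gamma^{-1}+O(X)\big)Q_s-\varepsilon^{-2}Q_{mm}=O(X).$$

Multiply by $2Q_s$ and integrate. As $A_s=O(X)$, the terms containing $Q_s^2$ have a nonpositive sum for small $x_0$. Thus $(E^2)'\lesssim XE$, which completes (7.8). ∎

**Lemma 7.2.** *There are $\vartheta,L,\eta_0,\varepsilon_0$, depending only on $\gamma$, such that the following holds for $\varepsilon\le\varepsilon_0$. If at some time (7.5) holds strictly, $0<R_1<\eta_0$ and $X<x_0$, then the corresponding solution of (1.2) has a regular collapse.*

*Proof.* Take $\vartheta$ to be a small absolute constant, specified below, and $L=2C+1$. Then choose $\eta_0$ and $\varepsilon_0$ so that $\eta_0+\varepsilon_0^2L$ is small in terms of $\vartheta$ and $\gamma$, with $C\eta_0<x_0$ and $\varepsilon_0L\le1$.

As long as (7.5) holds and $R_1\le\eta_0$, we have $X<x_0$ and $R_1'\ge R_1/2$. On the three faces of the cone:

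* if $R_2=\vartheta R_1$, then $(R_2-\vartheta R_1)'\le-\frac34\ell\varepsilon^2\vartheta R_1+2\mathcal R<0$;
* if $|\bar\phi|=R_1$, then $|\bar\phi|'\le-\gamma R_1+CR_1^2<R_1'$;
* if $E=LR_1$, then $E'\le CR_1<LR_1'$.

So the solution cannot leave the cone. By (7.6), $W_m$, $P_m$ and $U_m=v_s$ stay bounded. Hence the solution remains smooth until a finite time $s_0$ at which $R_1=\eta_0$.

At that time, (7.6) gives

$$W=1+\bar\phi-c_2\eta_0\big(\cos2\pi(m-m_0)+O(\vartheta)+O(\varepsilon^2)\big)\quad\text{in }C^2(\mathbb T),$$

for some $m_0$. The constant $c_2>0$ and the constant in $O(\vartheta)$ are absolute. For small $\vartheta$ and $\varepsilon_0$, the function $W$ therefore has a unique nondegenerate minimum, with bounds depending only on $\eta_0$.

Now regard $(W,U,P)(s_0)$ as initial data for (1.2). For these data,

$$p_{tm}=Q_m-2\gamma P_m,\qquad p_{tt}=Q_s-5\gamma Q+6\gamma^2P.$$

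Hence $\mathcal N(0)\lesssim1+E+\varepsilon^{-1}\|P_m\|_{L^2}\lesssim1$. The data are thus $K$-admissible with $K=K(\gamma)$. After decreasing $\varepsilon_0$, Proposition 2.2 gives a regular collapse.

Since (7.1) is autonomous, the original solution after the time $t(s_0)$ is obtained from this one by the scaling

$$(w,u,p,t)\mapsto\big(e^{-s_0}w,\ e^{-\gamma s_0}u,\ e^{-2\gamma s_0}p,\ t(s_0)+e^{\gamma s_0}t\big).$$

This scaling preserves Definition 1.1. ∎

## 8 Proofs of the main results

### 8.1 Proof of Proposition 2.2

The assumptions (3.1)–(3.3) hold strictly at $t=0$, and Sections 4–6 improve them. So they hold on the whole interval of existence $[0,T)$. By (3.6), $T\lesssim\omega_0$.

If $\omega(t)$ stayed bounded away from zero, then $w_m$, $p_m$ and $u_m=v_t$ would be bounded by (3.2) and (4.2), and the solution could be continued. Hence $\omega(t)\to0$. By (3.6), $\xi(t)$ converges to a point $\xi$ with $|\xi-\xi_0|^2\lesssim\omega_0$.

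Letting $t_1\to T$, all the estimates of Sections 3–5 hold with $\tau=T-t$ and $y=m-\xi$. Property (c) of Definition 1.1 follows from (3.3). Property (a) follows from (3.1) and (4.3).

On a closed arc not containing $\xi$, the functions $q$ and $p_m$ are uniformly bounded in $H^1$, and their time derivatives are uniformly bounded in $L^2$. This follows from (3.3), (4.1) and (2.1). Hence $q$, $p_m$ and $v_t$ extend continuously to $t=T$ away from $\xi$. By (4.2), $v_t\to0$ at $(T,\xi)$.

The integral in (5.2) converges uniformly up to $t=T$, so $w\in C([0,T];C^2)$. Since $w(T,m)\approx|m-\xi|^2$, property (b) holds. ∎

### 8.2 Proofs of Theorems 1.2 and 1.6

Consider a regular collapse at $(T,\xi)$. By (a), (b) and $w_t=-g(p)$, the function $w$ is comparable to $T-t+|m-\xi|^2$. For $t$ close to $T$, $w(t,\cdot)$ has a unique and uniformly nondegenerate minimum. Its value is comparable to $T-t$, and it is attained within $O((T-t)^{1/2})$ of $\xi$. By (c), $\mathcal N(t)$ is bounded. Thus, for some fixed $K$, the solution at every time $t_0$ close to $T$ is $K$-admissible.

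Choose $t_0$ so that $\varepsilon\omega(t_0)<\mu(2K)$. For all nearby data in $H^3$, the solution exists up to time $t_0$, is $2K$-admissible there, and satisfies the same strict inequality. Proposition 2.2 gives a regular collapse at a point $(T',\xi')$ with

$$|T'-T|+|\xi'-\xi|^2\le C(T-t_0).$$

Since $t_0$ can be taken arbitrarily close to $T$, Theorem 1.2 follows.

The same argument shows that the estimates in §8.1 apply to the given solution after time $t_0$. Part 1 of Theorem 1.6 follows from $\rho=p^{1/\gamma}w^{-\beta}$, Taylor's formula, and

$$w(t,m)=w(T,m)+\int_t^Tg(p)\,dt'.$$

For part 2, $\|u_t\|_{L^\infty}=\varepsilon^{-2}\|p_m\|_{L^\infty}$ is integrable in time by (4.2). The $C^1$ regularity away from $(T,\xi)$ was shown in §8.1. Moreover,

$$u_x=\frac{v_t}{v}=-\frac{\beta g(p)}{w}-\frac{q}{\gamma p}.$$

Here $w(t,\xi)\sim g(p_*)(T-t)$, and $(T-t)q\to0$ by (4.1).

For part 3, integrate $x_m=v\sim p_*^{-1/\gamma}c_*^\beta|m-\xi|^{2\beta}$ at $t=T$ and use part 1. ∎

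### 8.3 Proof of Corollary 1.3

Choose $r<1/4$ such that, on $|m-\xi|\le r$, the pressure is positive and $\xi$ is the only minimum point of $\mathcal T$. Extend $p$ and $\mathcal T$ from this interval to smooth functions on $\mathbb T$, with $p>0$ and with $\mathcal T>T$ away from $\xi$. Extend $u(t_0,\cdot)$ with smooth bounds that are uniform as $t_0\to T$. Take these functions, together with $w=p^\kappa(\mathcal T-t_0)$, as data at time $t_0$.

On $|m-\xi|\le r$ we have $p_t=p_{tt}=0$, and elsewhere $w$ is bounded below. So the data are $K$-admissible uniformly as $t_0\to T$. For $t_0$ close to $T$, Proposition 2.2 gives a regular collapse at a point $(T',\xi')$ with $|\xi'-\xi|<r/2$.

The sound speed of (1.3) is bounded on $r/2\le|m-\xi|\le r$ up to time $T$. Hence, for $T-t_0$ small, the two solutions agree on $|m-\xi|\le r/2$ for $t<\min\{T,T'\}$. In this interval the first zero of the function $w$ in (1.3) is $(T,\xi)$. Therefore $(T',\xi')=(T,\xi)$. ∎

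### 8.4 Proof of Theorem 1.4

Linearize (7.1) at $(1,0,1)$. On the $n$-th Fourier mode, $n\ne0$, the eigenvalues solve

$$\lambda^3-\gamma^2\lambda+\gamma k_n^2(\lambda-1)=0,\qquad k_n=2\pi n/\varepsilon.$$

For small $\varepsilon$ the left side is strictly increasing in $\lambda$. So there is exactly one real root $\lambda_n$. It lies in $(1,\gamma)$, is strictly decreasing in $|n|$, and satisfies $\lambda_1=1+O(\varepsilon^2)$. The other two roots have real part $-\lambda_n/2$. On the zero mode, the two mean conditions leave only the eigenvalue $-\gamma$.

For fixed $\varepsilon$, the $3\times3$ matrix of the $n$-th mode has entries $O(|n|)$. By triangularization, its exponential is $O\big((1+|n|s)^2e^{\lambda_2s}\big)$ for $|n|\ge2$.

Let $\mathcal X_0$ be the kernel of the spectral projection onto the two-dimensional real eigenspace of $\lambda_1$. Let $\Phi\notin\mathcal X_0$. The linearized solution with data $\Phi$, multiplied by $e^{-\lambda_1s}$, converges in every Sobolev space to a nonzero eigenfunction. Up to a positive factor, this eigenfunction has

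$$\phi=\cos2\pi(m-m_0),\qquad \psi=-\kappa^{-1}(\lambda_1-1)\phi=O(\varepsilon^2).$$

For it, the linearized versions of the quantities in (7.5) satisfy

$$R_1\approx1,\qquad R_2=\bar\phi=0,\qquad E=O(\varepsilon).$$

After decreasing $\varepsilon_0$, the linearized solution therefore satisfies (7.5) strictly at some time $s_1$.

For small $\eta$, the nonlinear solution exists on $[0,s_1]$. Its deviation from $(1,0,1)$ equals $\eta$ times the linearized solution, up to $O(\eta^2)$ in $H^3$. This is the standard differentiability of the solution with respect to a parameter in smooth data. So the hypotheses of Lemma 7.2 hold at $s_1$ for all sufficiently small $\eta>0$. ∎

### 8.5 Proof of Theorem 1.5

For the data $(v_*,u_*,1)$, the function $q=(B-u_m)/A$ equals the constant $-\gamma c$, with $c$ as in the theorem. For the perturbed data it follows that $\|q+\gamma c\|_{H^1}=O(\varepsilon)$. By (2.1),

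$$Aq_t=\varepsilon^{-2}p_{mm}+O(1)=O(1)\quad\text{in }L^2.$$

Hence the data are $K$-admissible with $K$ independent of $\varepsilon$, and Proposition 2.2 applies for small $\varepsilon$.

Put $z(t)=\int(w_0-w)\,dm$. By (5.1) and (4.4), as $\varepsilon\to0$ we have, uniformly on $[0,T]\times\mathbb T$,

$$w=w_*-z(t)+o(1),\qquad \operatorname{osc}p(t,\cdot)=o(1).$$

Conservation of volume then gives

$$z'(t)=\Big(\int(w_*-z)_+^\beta\Big/\int w_*^\beta\Big)^{\gamma\kappa}+o(1).$$

The right side is bounded below, $z(0)=0$, and $z(T)=\min w_*+o(1)$. Separating variables gives the stated limit of $T$. ∎
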